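# Selection of anisotropic dispersal in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouin, Legendre, Lou and Slover proved that, when two populations in a strictly convex planar habitat divide their movement between two axes, only one-directional movement can be evolutionarily stable. We prove this in every dimension and for arbitrary constant diffusion matrices. We extend it to a continuum of strategies with rare mutations and, in two parameter regimes, to the dynamics of any number of competitors. In the original model the evolutionarily stable community is unique. With three directions this fails: a strategy can eliminate every single competitor and still be eliminated by a pair.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a smooth bounded domain with outer normal $\nu$. We assume throughout:

**(G)** $\partial\Omega$ contains no line segment, and either $n=2$ or $\Omega$ is convex.

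The resource $a$ is positive, Hölder continuous and non-constant on $\overline\Omega$. A *strategy* is an element $A$ of the set $\mathcal P$ of positive definite symmetric matrices. The operator $L_Au=\nabla\cdot(A\nabla u)$ always carries the boundary condition $A\nabla u\cdot\nu=0$. We study
$$\partial_tu_i=L_{A_i}u_i+(a-S)u_i,\qquad S=u_1+\dots+u_m. \tag{1}$$
A *positive solution* has continuous nonnegative initial data with no component identically zero. Global stability refers to these solutions.

For bounded $h$, put
$$Q_{A,h}(\varphi,\zeta)=\int_\Omega (A\nabla\varphi\cdot\nabla\zeta-h\varphi\zeta),\qquad \lambda(A,h)=-\min_{\|\varphi\|_2=1}Q_{A,h}(\varphi,\varphi),$$
and let $\phi_{A,h}$ be the positive minimizer. For $m=1$, equation (1) has a unique positive equilibrium $N_A$, which is globally asymptotically stable [2]. The growth rate of a rare mutant $B$ against the resident $A$ is
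$$s(A,B)=\lambda(B,a-N_A),\qquad s(A,A)=0.$$

Let $\mathcal K\subset\mathcal P$ be compact and convex, with more than one point. We call $A\in\mathcal K$ a *local ESS* (evolutionarily stable strategy) if $s(A,B)\le0$ for all $B\in\mathcal K$ near $A$. By Theorem 1(b), this agrees with the definition in [1]. The main example is
$$\mathcal K_{\rm ax}=\Big\{\underline D I+(\overline D-\underline D)\operatorname{diag}(p):\ p_i\ge0,\ \sum p_i=1\Big\},\qquad 0<\underline D<\overline D.$$
Its vertex $A^{(i)}$ represents movement along the $i$-th axis only, apart from the background diffusion $\underline D$.

### Previous results

Bouin, Legendre, Lou and Slover [1] treat $n=m=2$, strictly convex $\Omega$, and the segment $\mathcal K_{\rm ax}=\{A_\theta\}$, where $p=(\theta,1-\theta)$. They show that
$$F(\theta)=\int_\Omega\big[(\partial_1N_{A_\theta})^2-(\partial_2N_{A_\theta})^2\big]$$
satisfies $F'<0$. They describe the sign of $s$, show that only $\theta=0,1$ can be evolutionarily stable, and classify the two-species dynamics using an argument of He and Ni [6]. They leave higher dimensions and continuous traits as open problems. I know of no later solution of either.

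More is known for isotropic strategies $A_i=d_iI$. Dockery et al. [4] proved that the slower of two species wins, and conjectured that the slowest of any number wins. Cantrell and Lam [3] proved this for rates clustered near one or two values, and Lam and Lou [10] for large rates; see also [7]. For a continuum of rates, steady states concentrate at the slowest rate as mutations vanish [9, 11]. These results use the monotonicity of $\lambda(dI,h)$ in $d$, which has no counterpart on $\mathcal K_{\rm ax}$.

### New results

Set $J(A)=\frac16\int_\Omega N_A^3$.

**Theorem 1 (all dimensions and all matrices).**

(a) The functions $J$ and $s(A,\cdot)$ have positive definite Hessians on $\mathcal P$. For every symmetric matrix $\Gamma$,
$$DJ(A)[\Gamma]=-\frac12\int_\Omega\Gamma\nabla N_A\cdot\nabla N_A=\frac12\|N_A\|_2^2\,D_Bs(A,A)[\Gamma]. \tag{2}$$

(b) For $A\ne B$, the two-species system has a globally asymptotically stable equilibrium $E(A,B)$. It is $(N_A,0)$ if $s(A,B)\le0$, and $(0,N_B)$ if $s(B,A)\le0$. Otherwise it is positive and linearly stable. Moreover, $s(A,B)\le0$ implies $J(A)>J(B)$.

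(c) Every local ESS is an extreme point of $\mathcal K$. If $\mathcal K$ is a polytope, the local ESS are exactly the local maximizers of $J$ on $\mathcal K$, so at least one exists. In $\mathcal K_{\rm ax}$ they are the vertices $A^{(i)}$ such that
$$\int_\Omega(\partial_iN_{A^{(i)}})^2<\int_\Omega(\partial_jN_{A^{(i)}})^2\quad\text{for all }j\ne i.$$

This contains the main results of [1], and removes their convexity assumption. Indeed, $F$ is a negative multiple of $\frac d{d\theta}J(A_\theta)$. Their curve $q^*(p)$ is the zero, truncated to $[0,1]$, of the strictly increasing function $q\mapsto s(A_p,A_q)/(q-p)$.

An *evolutionarily stable community* (ESC) is a nonzero finite positive measure $\mu$ on $\mathcal K$, together with a Hölder continuous function $S$, such that
$$S=\int_{\mathcal K}\phi_{A,a-S}\,\mu(dA),\qquad \lambda(\cdot,a-S)\le0\text{ on }\mathcal K,\qquad \lambda(\cdot,a-S)=0\text{ on }\operatorname{supp}\mu.$$
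It is an equilibrium that no strategy in $\mathcal K$ can invade. The stationary continuous-trait model is
$$L_Au+\varepsilon^2\Delta_Au+(a-S)u=0\ \text{ in }\Omega\times\mathcal K,\qquad S(x)=\int_{\mathcal K}u(x,A)\,dA, \tag{3}$$
with no-flux boundary conditions. Here $dA$ and $\Delta_A$ refer to the affine hull of $\mathcal K$. A positive solution is an $H^1$ weak solution that is continuous and positive on $\overline\Omega\times\mathcal K$.

**Theorem 2 (continuous traits).**

(a) Problem (3) has a positive solution for every $\varepsilon>0$. Any sequence of positive solutions with $\varepsilon\to0$ has a subsequence converging to an ESC $(\mu,S)$, in the sense that
$$\int g(A)u_\varepsilon(\cdot,A)\,dA\to\int g(A)\phi_{A,a-S}\,\mu(dA)\quad\text{in }L^2(\Omega)$$
for all $g\in C(\mathcal K)$.

(b) Every ESC is supported on extreme points of $\mathcal K$. For $\mathcal K_{\rm ax}$ it consists of at most $n$ Dirac masses.

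(c) If $\mathcal K$ is a segment $[A,B]$, the ESC is unique and is given by $E(A,B)$. The whole family $u_\varepsilon$ then converges.

**Theorem 3 (any number of competitors).** Suppose that either

- (i) $\mathcal K$ is a ball of sufficiently small radius about a given $A_*\in\mathcal P$, or
- (ii) $\mathcal K=d\mathcal K_0$, where $\mathcal K_0\subset\mathcal P$ is any compact convex set and $d$ is sufficiently large.

Take any $m\ge2$, any distinct $A_1,\dots,A_m\in\mathcal K$, and any positive solution of (1). If $A_i$ is not a vertex of $\operatorname{conv}\{A_1,\dots,A_m\}$, then $u_i\to0$ uniformly and exponentially. If this hull is the segment $[A_1,A_m]$, then also $(u_1,u_m)\to E(A_1,A_m)$.

The thresholds in (i) and (ii) do not depend on $m$ or on the initial data. For the model of [1], Theorem 3 gives the limit of every positive solution under weak anisotropy, and under fast diffusion with any fixed ratio $\overline D/\underline D$. I do not prove this for all parameter values. That question is the analogue of the conjecture in [4].

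**Theorem 4 (three directions).** Let $e_1,\dots,e_r$ be either the standard basis, with $r=n\ge3$, or three unit vectors at angles $2\pi/3$, with $n=2$. Put $A_j=I+\varepsilon e_j\otimes e_j$ and $\mathcal K=\operatorname{conv}\{A_j\}$. For every $\Omega$ satisfying (G) and every sufficiently small $\varepsilon>0$, there is a smooth, positive, non-constant $a$ with these properties.

(a) $s(A_3,B)<0$ for all $B\in\mathcal K\setminus\{A_3\}$. Thus $A_3$ eliminates every single competitor, from all positive initial data.

(b) $E(A_1,A_2)$ is positive, and its total density $S$ satisfies $\lambda(A_j,a-S)<0$ for all $j\ge3$.

Consequently $\mathcal K$ has two distinct ESCs, and both $(0,0,N_{A_3})$ and $(E(A_1,A_2),0)$ are linearly stable in the three-species system.

So the ESC in $\mathcal K_{\rm ax}$ is always unique when $n=2$, and need not be unique for any $n\ge3$.

Below, $\langle f\rangle$ is the mean of $f$ over $\Omega$, $a^*=\max a$, and $c,C$ are positive constants. We use standard elliptic and parabolic regularity and comparison principles.

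## 2. Rigidity and strict convexity

The planar argument in [1] uses two facts: two boundary conditions force $\nabla\phi=0$ on $\partial\Omega$, and d'Alembert's formula applies inside. Neither is available for $n\ge3$. We use a flow on the boundary instead.

**Lemma 5.** Let $A\in\mathcal P$, and let $\Gamma\ne0$ be symmetric. Suppose that $\phi\in C^2(\overline\Omega)$ satisfies $A\nabla\phi\cdot\nu=0$ on $\partial\Omega$ and
$$\int_\Omega\Gamma\nabla\phi\cdot\nabla\zeta=0\quad\text{for all }\zeta\in H^1(\Omega).$$
Then $\phi$ is constant.

*Proof.* A linear change of variables preserves (G) and reduces to $A=I$. If $\Gamma$ is a multiple of $I$, take $\zeta=\phi$. Otherwise let $\gamma_1<\dots<\gamma_k$, $k\ge2$, be its eigenvalues, with eigenspaces $V_1,\dots,V_k$. On $\partial\Omega$ define
$$R=\Gamma\nu\cdot\nu,\qquad X=\Gamma\nu-R\nu.$$
The field $X$ is tangent, and vanishes exactly where $\nu$ is an eigenvector. Since $\nabla\phi\cdot\nu=\Gamma\nabla\phi\cdot\nu=0$, we have $X\cdot\nabla\phi=0$. We first show that $\nabla\phi=0$ on $\partial\Omega$.

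If $n=2$, the field $X$ cannot vanish on an arc, because $\nu$ would be constant there. Hence $\nabla\phi$ vanishes on a dense subset of $\partial\Omega$, and so on all of it.

Let $n\ge3$. By strict convexity, $\nu$ is a homeomorphism from $\partial\Omega$ to the unit sphere, and we identify the two. Along the flow of $X$, the function $\phi$ is constant and
$$\dot R=2X\cdot d\nu(X)\ge0.$$
If $\dot R=0$ on a time interval, then $d\nu(X)=0$ there, since $d\nu$ is positive semidefinite. Then $\nu$ is constant and the orbit is stationary. So $R$ increases strictly on nonconstant orbits, and all $\alpha$- and $\omega$-limit sets lie in $\{X=0\}$.

Fix $j<k$. Let $\Sigma_-$ and $\Sigma_+$ be the unit spheres of $V_1\oplus\dots\oplus V_j$ and $V_{j+1}\oplus\dots\oplus V_k$. Put
$$W=\{\gamma_j<R<\gamma_{j+1}\},\qquad M=\{R=\tfrac12(\gamma_j+\gamma_{j+1})\}.$$
The set $W$ contains no zero of $X$, so every orbit through $W$ meets $M$ exactly once. This defines a continuous map $P:W\to M$. It is homotopic in $W$ to the identity, and $\phi\circ P=\phi$.

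Each point of $W$ is uniquely of the form $\eta\cos\tau+\xi\sin\tau$, with $\eta\in\Sigma_-$, $\xi\in\Sigma_+$ and $0<\tau<\pi/2$. Let $\Pi$ send it to $(\eta,\xi)$. Since $R$ increases strictly with $\tau$, the map $\Pi$ is injective on $M$.

Take unit vectors $z\in V_j$ and $z'\in V_{j+1}$. For small $\delta>0$, the maps
$$f(\xi)=z\cos\delta+\xi\sin\delta,\qquad g(\eta)=\eta\sin\delta+z'\cos\delta$$
send $\Sigma_+$ and $\Sigma_-$ into $W$. The maps $\Pi Pf$ and $\Pi Pg$ are homotopic to $\xi\mapsto(z,\xi)$ and $\eta\mapsto(\eta,z')$. The latter have mod 2 intersection number one in $\Sigma_-\times\Sigma_+$, so the images of $\Pi Pf$ and $\Pi Pg$ meet.

Hence $Pf(\xi)=Pg(\eta)$ for some $\xi,\eta$, and so $\phi(f(\xi))=\phi(g(\eta))$. Letting $\delta\to0$ gives $\phi(z)=\phi(z')$. As $j,z,z'$ were arbitrary, $\phi$ is constant on $\{X=0\}$. Every orbit accumulates on this set, so $\phi$ is constant on $\partial\Omega$. The Neumann condition gives $\nabla\phi=0$ there.

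In either case, the extension $G$ of $\nabla\phi$ by zero is Lipschitz and compactly supported. It satisfies $\partial_iG_j=\partial_jG_i$ and $\nabla\cdot(\Gamma G)=0$ in $\mathbb R^n$. Its Fourier transform $\widehat G(\xi)$ is therefore parallel to $\xi$ and orthogonal to $\Gamma\xi$. It vanishes wherever $\Gamma\xi\cdot\xi\ne0$, which is almost everywhere. Thus $G=0$. ∎

Neither part of (G) can simply be dropped. A square gives a degenerate example [1, Appendix]. On a solid torus of revolution about the $x_3$-axis, with angular coordinate $\vartheta$, the function $\phi=2+\cos\vartheta$ violates the lemma for $A=I$ and $\Gamma=e_3\otimes e_3$.

For Hölder continuous $h$, the implicit function theorem in Schauder spaces shows that $\lambda(A,h)$, $\phi_{A,h}$ and $N_A$ are smooth in $A$. In the next two proofs, a prime denotes differentiation in a direction $\Gamma\neq0$.

**Lemma 6.** If $h$ is Hölder continuous and non-constant, then $\lambda(\cdot,h)$ has positive definite Hessian, and $A\mapsto\phi_{A,h}$ is injective.

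*Proof.* The eigenfunction $\phi=\phi_{A,h}$ is non-constant because $h$ is. Differentiation gives $\int\phi\phi'=0$ and
$$Q_{A,h-\lambda}(\phi',\zeta)=-\int\Gamma\nabla\phi\cdot\nabla\zeta-\lambda'\int\phi\zeta.$$
Hence $\lambda'=-\int\Gamma\nabla\phi\cdot\nabla\phi$ and $\lambda''=2Q_{A,h-\lambda}(\phi',\phi')\ge0$, with equality only if $\phi'=0$. In that case $\zeta=1$ gives $\lambda'=0$, and Lemma 5 makes $\phi$ constant, a contradiction.

If $\phi_{A,h}=\phi_{B,h}$ with $A\ne B$, subtract the two weak equations. Taking $\zeta=1$ shows that the eigenvalues agree. Lemma 5 with $\Gamma=B-A$ gives the same contradiction. ∎

Lemma 6 applies to $h=a-S$ for every nonzero equilibrium of (1) and every ESC. Indeed, if $h$ were constant, all $\phi_{A,h}$ would be constant, and so would $S$ and $a$.

## 3. Proof of Theorem 1

**Part (a).** The assertions about $s$ follow from Lemma 6 and its proof. The function $N=N_A$ is a critical point of $u\mapsto-\frac12Q_{A,a}(u,u)-\frac13\int u^3$, with critical value $J(A)$. This gives (2). Differentiating the equation for $N$ gives
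$$Q_{A,a-2N}(N',\zeta)=-\int\Gamma\nabla N\cdot\nabla\zeta.$$
Since $N$ is non-constant, Lemma 5 shows that $N'\ne0$. As $Q_{A,a-N}\ge0$,
$$J''=Q_{A,a-2N}(N',N')\ge\int N(N')^2>0.$$

**Part (b).** Write $A_1=A$ and $A_2=B$. Call an equilibrium *saturated* if $\lambda(A_i,a-S)\le0$ for $i=1,2$. Positive equilibria are saturated.

*There is at most one saturated equilibrium.* We use a variant of the cubic estimate of He and Ni [6]. Let $(u_1,u_2)$ and $(v_1,v_2)$ be saturated, with totals $S$ and $T$. Put $w_i=u_i-v_i$ and $\sigma=w_1+w_2$. We claim that
$$\int\sigma|w_i|w_i\le0,\qquad i=1,2. \tag{4}$$
If $u_i,v_i>0$, the ratio $\rho=u_i/v_i$ satisfies $\nabla\cdot(v_i^2A_i\nabla\rho)=\sigma v_i^2\rho$ with zero flux. Testing with $|\rho-1|(\rho-1)/\rho$, an increasing function of $\rho$, gives (4). If $v_i=0$, then $\int\sigma u_i^2=-Q_{A_i,a-T}(u_i,u_i)\le0$ by saturation. The case $u_i=0$ is symmetric.

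The quantity $(w_1+w_2)(|w_1|w_1+|w_2|w_2)$ is nonnegative and vanishes only where $\sigma=0$. Summing (4) therefore gives $S=T$. Each $w_i$ is now a multiple of $\phi_{A_i,a-S}$, and $w_1=-w_2$. Lemma 6 forces $w_1=w_2=0$.

*Global stability.* The system preserves the order in which $u\preceq v$ means $u_1\le v_1$ and $u_2\ge v_2$. Set
$$P^+=\big((1+\eta)N_A,\ \delta\phi_{B,a-N_A}\big),\qquad P^-=\big(\delta\phi_{A,a-N_B},\ (1+\eta)N_B\big).$$
In $P^+$ replace $\delta$ by $0$ if $s(A,B)\le0$, and in $P^-$ do so if $s(B,A)\le0$. For a small fixed $\eta>0$ and all small $\delta>0$, these are ordered upper and lower solutions. Their orbits converge monotonically and uniformly to equilibria $E^-\preceq E^+$.

If both invasion rates are positive, then both $E^\pm$ are positive. If $s(A,B)\le0$, then $E^+=(N_A,0)$ is saturated. By uniqueness $(0,N_B)$ is not, so $s(B,A)>0$. Then $E^-$ has positive first component, so it is either positive or equal to $(N_A,0)$. The remaining case is symmetric. In every case $E^\pm$ are saturated, so $E^-=E^+=:E$.

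By comparison with the one-species equations, every positive solution enters $[P^-,P^+]$ for some small $\delta$. For small $\delta$, this order interval is a neighbourhood of $E$ among nonnegative pairs, and it is uniformly attracted to $E$. This proves global asymptotic stability.

*Linear stability.* Suppose that $E=(u_1,u_2)$ is positive. By the Krein–Rutman theorem, the spectral bound $\kappa$ of the linearization is an eigenvalue, with an eigenfunction satisfying $w_1>0>w_2$ and
$$\kappa w_i=L_{A_i}w_i+(a-S)w_i-u_i\sigma,\qquad\sigma=w_1+w_2.$$
Put $\rho_i=w_i/u_i$ and test with $|w_i|w_i/u_i$. This gives
$$\kappa\sum_i\int\frac{|w_i|^3}{u_i}=-2\sum_i\int u_i^2|\rho_i|A_i\nabla\rho_i\cdot\nabla\rho_i-\int\sigma\sum_i|w_i|w_i.$$
If $\kappa\ge0$, the $\rho_i$ are constant and $\sigma=0$. Then $u_1$ and $u_2$ are proportional, contrary to Lemma 6.

*Comparison of $J$.* If $s(A,B)\le0$, then $\int(N_A-N_B)N_B^2=Q_{B,a-N_A}(N_B,N_B)\ge0$. Also $N_A\ne N_B$ by Lemma 6. Strict convexity of $t^3$ on $(0,\infty)$ gives $\int(N_A^3-N_B^3)>0$.

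**Part (c).** A local ESS $A$ is a local maximizer on $\mathcal K$ of the strictly convex function $s(A,\cdot)$, so it is extreme.

On a polytope, a smooth strictly convex function $f$ has a local maximum at $A$ if and only if $Df(A)[B-A]<0$ for all $B\in\mathcal K\setminus\{A\}$. Necessity follows from strict convexity, and sufficiency from compactness of the set of feasible unit directions. By (2), this condition is the same for $J$ and $s(A,\cdot)$. On $\mathcal K_{\rm ax}$ it is the stated inequality. ∎

## 4. Proof of Theorem 2

Part (b) follows from Lemma 6, since $\operatorname{supp}\mu$ consists of maximizers of a strictly convex function. On a segment, an ESC is therefore a saturated equilibrium of the two endpoint species. So (c) follows from (a) and Section 3. For (a) we need an estimate that is uniform in $\varepsilon$.

**Lemma 7.** Let $u$ be a positive solution of $L_Au+\varepsilon^2\Delta_Au+h(x)u=0$ with no-flux conditions, where $h$ is bounded and $h\le2a^*$. Put $v_p(A)=\|u(\cdot,A)\|_{L^p(\Omega)}$. Then
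$$\int_{\mathcal K}v_\infty\,dA\le C_1\int_{\mathcal K}v_1\,dA,\qquad \int_{\mathcal K}\frac{Q_{A,h}(u,u)}{v_2}\,dA\le0, \tag{5}$$
where $C_1$ depends only on $\Omega$, $\mathcal K$ and $a^*$.

*Proof.* For $p\ge2$, test with $\zeta=(u/v_p)^{p-1}$. By the Cauchy–Schwarz inequality,
$$\int_\Omega\nabla_Au\cdot\nabla_A\zeta=(p-1)v_p^{1-p}\Big(\int_\Omega u^{p-2}|\nabla_Au|^2-v_p^{-p}\Big|\int_\Omega u^{p-1}\nabla_Au\Big|^2\Big)\ge0.$$
Dropping this term leaves
$$\int_{\mathcal K}v_p^{1-p}\int_\Omega\Big(\frac{4(p-1)}{p^2}A\nabla u^{p/2}\cdot\nabla u^{p/2}-hu^p\Big)\le0.$$
The case $p=2$ is the second inequality in (5).

Fix $\chi>1$ with $H^1(\Omega)\subset L^{2\chi}(\Omega)$. Sobolev's inequality gives $\int v_p^{1-p}v_{\chi p}^p\le Cp\int v_p$. By Hölder's inequality,
$$\int v_{\chi p}\le\Big(\int v_p^{1-p}v_{\chi p}^p\Big)^{1/p}\Big(\int v_p\Big)^{1-1/p}\le(Cp)^{1/p}\int v_p.$$
Iterating over $p=2\chi^j$ gives $\int v_\infty\le C\int v_2\le C(\int v_\infty)^{1/2}(\int v_1)^{1/2}$, which proves the first inequality. ∎

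**Existence.** Consider the closed convex set
$$\mathcal S=\{S\in C(\overline\Omega):\ 0\le S\le C_1a^*|\Omega|,\ \langle S\rangle\le a^*\}.$$
For $S\in\mathcal S$, let $(\Lambda,\Phi)$ be the principal eigenpair of $L_A+\varepsilon^2\Delta_A+a-S$, with $\iint\Phi=1$. The product domain is Lipschitz. By De Giorgi–Nash–Moser theory, $\Phi$ is positive and Hölder continuous up to the boundary.

A constant test function gives $\Lambda\ge-a^*$, so Lemma 7 applies with $h=a-S-\Lambda$. Thus $\sigma=\int\Phi\,dA$ satisfies $\sigma\le C_1$ and $\int\sigma=1$. Define
$$T(S)=\tau\sigma,\qquad \tau=\frac{\int a\sigma}{\int\sigma^2}\le a^*|\Omega|.$$
Then $T$ maps $\mathcal S$ into itself. It is compact by the Hölder estimate, and continuous because the principal eigenvalue is simple. Schauder's theorem gives a fixed point. Integrating its eigenvalue equation yields $\Lambda=\int(a-\tau\sigma)\sigma=0$, so $\tau\Phi$ solves (3).

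**The limit.** Any positive solution satisfies $\int S_\varepsilon^2=\int aS_\varepsilon$. Hence $\langle S_\varepsilon\rangle\le a^*$ and $\|S_\varepsilon\|_\infty\ge\min a$. By (5), $S_\varepsilon$ is bounded in $L^\infty$, and the masses of the measures $\mu_\varepsilon=v_2\,dA$ are bounded above and away from zero. Along a subsequence, $S_\varepsilon\to S$ and $\mu_\varepsilon\to\mu\neq0$ in the weak-star sense.

Put $h=a-S$ and $h_\varepsilon=a-S_\varepsilon$. Compactness of $H^1\subset L^2$ gives
$$\Big|\int(h_\varepsilon-h)\varphi^2\Big|\le o(1)\|\varphi\|_{H^1}^2\quad\text{uniformly in }\varphi. \tag{6}$$
Since $u_\varepsilon>0$, the quadratic form of $-L_A-\varepsilon^2\Delta_A-h_\varepsilon$ is nonnegative. Test it with $\varphi(x)\psi(A)$, where $\psi$ is smooth, and let $\varepsilon\to0$. We get $\int\psi^2Q_{A,h}(\varphi,\varphi)\,dA\ge0$. Hence $\lambda(\cdot,h)\le0$ on $\mathcal K$.

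Let $\varphi_\varepsilon=u_\varepsilon/v_2$. By (5), $\int\|\varphi_\varepsilon\|_{H^1}^2d\mu_\varepsilon$ is bounded. Then (5) and (6) give
$$\int Q_{A,h}(\varphi_\varepsilon,\varphi_\varepsilon)\,d\mu_\varepsilon\le o(1).$$
The spectral gap of $L_A+h$ is bounded below on $\mathcal K$. So for $\varphi\ge0$ with $\|\varphi\|_2=1$,
$$Q_{A,h}(\varphi,\varphi)\ge|\lambda(A,h)|+c\|\varphi-\phi_{A,h}\|_2^2.$$
Therefore
$$\int\big(|\lambda(A,h)|+\|\varphi_\varepsilon-\phi_{A,h}\|_2^2\big)\,d\mu_\varepsilon\to0.$$
Both $\lambda(A,h)$ and $\phi_{A,h}\in L^2$ are continuous in $A$. It follows that $\lambda(\cdot,h)=0$ on $\operatorname{supp}\mu$, and that the convergence in (a) holds. Taking $g=1$ gives $S=\int\phi_{A,h}\,d\mu$, which is Hölder continuous by elliptic regularity. ∎

## 5. Proof of Theorem 3

As in [3, 10], we first locate $S$ and then compare growth rates in the environment $h=a-S(t)$. Those papers use monotonicity in the diffusion rate. Here the first derivative can vanish, and we show instead that strict convexity survives time dependence.

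Put $h_0=a-N_{A_*}$ in case (i), and $h_0=a-\langle a\rangle$ in case (ii).

**Lemma 8.** Let $\eta>0$. If the radius is small enough, or $d$ is large enough, independently of $m$, then every positive solution satisfies $\|a-S(t)-h_0\|_\infty\le\eta$ for large $t$.

*Proof.* The constants below are independent of $m$, of the solution, and of the small radius or of $d\ge1$. We have $\frac d{dt}\langle S\rangle\le a^*\langle S\rangle-\langle S\rangle^2$. Heat kernel bounds and $h\le a^*$ give $\|u_i(t)\|_\infty\le C\langle u_i(t-1)\rangle$. Summing over $i$, we find that eventually $|h|\le C$, and so $|\frac d{dt}\log\langle u_i\rangle|\le C$. For large $t$, therefore,
$$\sup_{|\tau-t|\le2}\|u_i(\tau)\|_\infty\le C\langle u_i(t)\rangle. \tag{7}$$
This gives $\frac d{dt}\langle S\rangle\ge(\min a-C\langle S\rangle)\langle S\rangle$. Thus $c\le\langle S\rangle\le C$ eventually.

*Case (i).* By (7) and parabolic estimates, the Hölder norms of $u_i$ and $\nabla u_i$ on $\overline\Omega\times[t,t+1]$ are at most $C\langle u_i(t)\rangle$. Their sums over $i$ are bounded.

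Suppose the claim fails along radii tending to zero. Choose sufficiently late times at which it fails, and translate them to $t=0$. A subsequence of the totals converges locally uniformly on $\overline\Omega\times\mathbb R$. The flux error $\sum_i(A_i-A_*)\nabla u_i$ tends to zero. The limit is thus a bounded entire solution of the one-species equation for $A_*$, with mass bounded below. Global asymptotic stability forces it to equal $N_{A_*}$, a contradiction.

*Case (ii).* Uniformly for $B\in\mathcal K_0$, we have $\|e^{tL_B}f-\langle f\rangle\|_\infty\le Ce^{-ct}\|f\|_\infty$. Duhamel's formula on $[t-1,t]$ and (7) give $\|u_i-\langle u_i\rangle\|_\infty\le C\langle u_i\rangle/d$. Hence $\|S-\langle S\rangle\|_\infty\le C/d$ and
$$\tfrac d{dt}\langle S\rangle=\langle S\rangle\big(\langle a\rangle-\langle S\rangle+O(1/d)\big).$$
The claim follows. ∎

Let $\phi=\phi_{A_*,h_0}$ in case (i), and $\phi=1$ in case (ii). For bounded $h(x,t)$, let $U_A$ solve $\partial_tU=L_AU+hU$ with $U(0)=\phi$. Define
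$$G_t(A,h)=\log\frac{\int U_A(t)\phi}{\int\phi^2}.$$

**Lemma 9.** There is $\eta>0$ such that, for every sufficiently small radius or sufficiently large $d$, there are $c,t_0>0$ with
$$D_A^2G_t(A,h)[\Gamma,\Gamma]\ge ct|\Gamma|^2\qquad\text{whenever }A\in\mathcal K,\ t\ge t_0,\ \|h-h_0\|_\infty\le\eta.$$

*Proof.* We allow complex $h$, and complex symmetric $A$ with positive definite real part. The weak solution depends holomorphically on $(A,h)$, since on each finite time interval it is obtained by inverting an affine family of isomorphisms.

*Case (i).* Suppose that $\kappa=|A-A_*|+\|h-h_0\|_\infty$ is less than a small fixed $\kappa_0$. Write $U=\alpha(t)(\phi+z)$ with $\int z\phi=0$, as long as $\alpha\ne0$. The bilinear form $\mathcal R=Q_{A_*,h_0}-Q_{A,h}$ has norm at most $\kappa$ on $H^1$. Since $\lambda(A_*,h_0)=0$,
$$\beta:=\dot\alpha/\alpha=\mathcal R(\phi+z,\phi).$$
While $\|z\|_2\le1$, the spectral gap and Young's inequality give
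$$\frac12\frac d{dt}\|z\|_2^2=-Q_{A_*,h_0}(z,\bar z)+\operatorname{Re}\big(\mathcal R(\phi+z,\bar z)-\beta\|z\|_2^2\big)\le-c\|z\|_{H^1}^2+C\kappa^2.$$
As $z(0)=0$, we get $\|z\|_2\le C\kappa<1$ and $\int_0^t\|z\|_{H^1}^2\le Ct$. Hence $\int_0^t|\beta|\le Ct$. So $\alpha$ never vanishes, and these estimates hold for all time.

The functions $G_t/t=t^{-1}\int_0^t\beta$ are thus holomorphic and uniformly bounded on $\{\kappa<\kappa_0\}$. For real $A$ and $h=h_0$, they converge to $\lambda(A,h_0)$ as $t\to\infty$. By Montel's theorem and the identity theorem, their $A$-Hessians at $(A_*,h_0)$ converge too. The limit is positive definite by Lemma 6. Cauchy's estimates make these Hessians Lipschitz in $(A,h)$ on $\{\kappa\le\kappa_0/2\}$, uniformly in $t$. This proves the claim.

*Case (ii).* Let $A=dB$, with $B$ in a small fixed complex neighbourhood of $\mathcal K_0$, and let $\|h-h_0\|_\infty<1$. Write $U=\alpha(1+z)$ with $\langle z\rangle=0$. Then
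$$\beta=\dot\alpha/\alpha=\langle h\rangle+\langle hz\rangle,\qquad \partial_tz=dL_Bz+(h-\beta)(1+z).$$
While $\|z\|_2\le1$, the time derivative of $\|z\|_2^2$ is at most $-cd\|z\|_2^2+C\|z\|_2$. For large $d$, it follows that $\|z\|_2\le C/d$ and $\alpha\neq0$ for all time. Therefore
$$G_t(dB,h)=\int_0^t\langle h\rangle+\frac tdH_t(B,h),\qquad H_t(B,h):=\frac dt\int_0^t\langle hz\rangle,$$
where $H_t$ is holomorphic and bounded independently of $d$ and $t$.

Now take $h=h_0$, and let $y_B$ be the mean-zero solution of $-L_By_B=h_0$. The function $w=d\,z-y_B$ has mean zero and satisfies $\partial_tw=dL_Bw+O(1)$, with the error measured in $L^2$. So $\|w\|_2\le C(e^{-cdt}+1/d)$. For $t\ge1$ this gives
$$H_t(B,h_0)=H(B)+O(1/d),\qquad H(B):=\langle h_0y_B\rangle.$$
For real $B$, differentiation in a direction $\Gamma\ne0$ gives
$$\int B\nabla y_B'\cdot\nabla\zeta=-\int\Gamma\nabla y_B\cdot\nabla\zeta,\qquad H''=2\langle B\nabla y_B'\cdot\nabla y_B'\rangle.$$
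Since $y_B$ is non-constant, Lemma 5 shows that $H''>0$. By Cauchy's estimates, $D_B^2H_t(B,h)=D^2H(B)+O(1/d+\eta)$ on $\mathcal K_0$. This is uniformly positive definite for small $\eta$ and large $d$. ∎

**Extinction.** By Lemma 8, after a shift of time Lemma 9 applies to $h=a-S$. By comparison, $u_i$ lies between two fixed positive multiples of $U_{A_i}$. In particular, $G_t(A_j,h)\le C$ for all $j$.

If $A_i=\sum_{j\ne i}\tau_jA_j$ is a convex combination, then for $t\ge t_0$
$$G_t(A_i,h)\le\sum_j\tau_jG_t(A_j,h)-\frac{ct}2\sum_j\tau_j|A_j-A_i|^2\le C-c't.$$
Together with (7), this gives uniform exponential decay of $u_i$.

**Convergence on a segment.** We use two facts from [8]. The $\omega$-limit set of a precompact orbit is internally chain transitive. A compact internally chain transitive set that meets the basin of an attractor is contained in that attractor.

Our $\omega$-limit set lies in the invariant face where only $u_1$ and $u_m$ can be nonzero. If it contains a point with both components nonzero, it equals $\{E(A_1,A_m)\}$ by Theorem 1(b).

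Otherwise it lies in a single axis, say that of $u_1$, because it is connected and avoids $0$. It then equals $\{(N_{A_1},0)\}$. If $s(A_1,A_m)>0$, the integral $\int u_m\phi_{A_m,a-N_{A_1}}$ would grow exponentially, which is impossible. So $s(A_1,A_m)\le0$, and the limit is again $E(A_1,A_m)$. ∎

## 6. Proof of Theorem 4

The idea is that fine oscillations in the resource give each direction of movement its own effective growth rate. We choose these rates first and then realize them.

Fix $q>n$, with conjugate exponent $q'$. We use the following Neumann estimate, a special case of [5]. For all large $K$ and all $F,f\in L^q$, the problem
$$\int(\nabla z\cdot\nabla\zeta+Kz\zeta)=\int(F\cdot\nabla\zeta+f\zeta)\qquad(\zeta\in W^{1,q'})$$
has a unique solution $z\in W^{1,q}$, and
$$\|z\|_*:=\|\nabla z\|_q+K^{1/2}\|z\|_q\le C\big(\|F\|_q+K^{-1/2}\|f\|_q\big), \tag{8}$$
with $C$ independent of $K$.

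**Step 1: effective growth rates.** Choose a smooth non-constant $p_1$ with $0<p_1<1$, equal to $1/2$ near $\partial\Omega$. Put $p_2=1-p_1$. The functions $1,p_1^2,p_2^2$ are linearly independent, so there is a smooth $g$ with
$$\int g<0,\qquad\int gp_1^2>0,\qquad\int gp_2^2>0.$$
Set $g_i=-\Delta p_i/p_i$ for $i=1,2$, $g_3=\delta g$, and $g_j=g_3-1$ for $j\ge4$. For $i=1,2$ we have $\lambda(I,g_i)=0$, with eigenfunction $p_i$. First-order perturbation gives
$$\lambda(I,g_3)=\delta\langle g\rangle+O(\delta^2),\qquad\lambda(I,g_i-g_3)=-\delta\frac{\int gp_i^2}{\int p_i^2}+O(\delta^2).$$
Fix $\delta>0$ so small that
$$\lambda(I,g_j)<0\quad(j\ge3),\qquad\lambda(I,g_j-g_3)<0\quad(j\ne3). \tag{9}$$

**Step 2: realization.** The matrix $((e_j\cdot e_k)^2)_{j,k}$ is invertible and has equal positive row sums. So for a large constant $M$ there are smooth $b_k>0$ with $\sum_k(e_j\cdot e_k)^2b_k^2=M-g_j$ for all $j$.

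Choose $\chi_\varepsilon\in C_c^\infty(\Omega)$ with $0\le\chi_\varepsilon\le1$, $\chi_\varepsilon\to1$ pointwise, and $|\nabla\chi_\varepsilon|\le C\varepsilon^{-1/2}$. For $\tau\in\mathbb R^2$, define
$$\psi=\sqrt{2\varepsilon}\,\chi_\varepsilon\sum_kb_k\sin\frac{e_k\cdot x}{\varepsilon},\qquad\omega=e^\psi,\qquad f_\tau=\tau_1p_1^2+\tau_2p_2^2,\qquad h=M+f_\tau-\frac{\Delta\omega}{\omega}.$$
Write $\partial_j=e_j\cdot\nabla$ and $\beta_j=\sqrt\varepsilon\,\partial_j\psi$. As $\varepsilon\to0$, we have $\omega\to1$ uniformly. The $\beta_j$ are uniformly bounded, and $\beta_j^2\to M-g_j$ weak-star in $L^\infty$.

Since $\omega=1$ near $\partial\Omega$, integration by parts shows that $\mathcal B_j(v,\zeta):=Q_{A_j,h}(\omega v,\omega\zeta)$ equals
$$\int\omega^2\Big[\nabla v\cdot\nabla\zeta+(\sqrt\varepsilon\,\partial_jv+\beta_jv)(\sqrt\varepsilon\,\partial_j\zeta+\beta_j\zeta)-(M+f_\tau)v\zeta\Big]. \tag{10}$$
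Consequently
$$\mathcal B_j\to Q_{I,g_j+f_\tau} \tag{11}$$
in norm, both on $W^{1,q}\times W^{1,q'}$ and on $H^1\times H^1$, locally uniformly in $\tau$. For the term $\beta_j^2v\zeta$, this uses the fact that products of elements of the two unit balls form a precompact subset of $L^1$.

**Step 3: the pair.** Consider the equations
$$\mathcal B_i(v_i,\cdot)=0,\qquad\int(v_i-p_i)p_i=0\qquad(i=1,2)$$
for $(v_1,v_2,\tau)\in(W^{1,q})^2\times\mathbb R^2$. By (10) and (11), the maps defining them converge in $C^1$ on bounded sets. The limiting system has the solution $(p_1,p_2,0)$.

Its linearization there is invertible. Indeed, $-\Delta-g_i$ is Fredholm, with kernel and cokernel spanned by $p_i$. The two solvability conditions determine the variation of $\tau$, because the Gram matrix $(\int p_i^2p_k^2)$ is invertible. The two integral constraints determine the kernel components.

The inverse function theorem therefore gives solutions $(v_1,v_2,\tau)\to(p_1,p_2,0)$ as $\varepsilon\to0$. We use this $\tau$ from now on. Since $q>n$, the $v_i$ are positive for small $\varepsilon$, and they are smooth by elliptic regularity. Together with (9) and (11), this gives
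$$\lambda(A_1,h)=\lambda(A_2,h)=0,\qquad\lambda(A_j,h)<0\quad(j\ge3).$$
Put $V=v_1+v_2$, so that $V\to1$ in $W^{1,q}$, and define
$$a=h+K\omega V.$$
Choose $K=K_\varepsilon\ge1/\varepsilon$ so that $a$ is positive and non-constant. This is possible because $\omega V>0$ and $h$ is non-constant: a constant $h$ would make $v_1/v_2$ constant.

Then $(K\omega v_1,K\omega v_2)$ is a positive equilibrium with $a-S=h$. This proves (b).

**Step 4: the third species alone.** The function $K\omega W$ is an equilibrium for $A_3$ exactly when
$$\mathcal B_3(W,\zeta)=K\int\omega^3(V-W)W\zeta\qquad\text{for all }\zeta\in W^{1,q'}. \tag{12}$$
With $W=V+z$, this reads
$$\begin{aligned}\int(\nabla z\cdot\nabla\zeta+Kz\zeta)={}&-\mathcal B_3(V,\zeta)-\Big[\mathcal B_3(z,\zeta)-\int\nabla z\cdot\nabla\zeta\Big]\\&-K\int(\omega^3V-1)z\zeta-K\int\omega^3z^2\zeta.\end{aligned}$$
We measure the four terms on the right in the data norm of (8), using (10).

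- The first is $o(1)$, because $\nabla V\to0$ in $L^q$ and $K\to\infty$.
- The second and third are linear in $z$, of size $o(1)\|z\|_*$.
- The fourth is quadratic, with uniformly bounded bilinear norm, because $\|z\|_\infty\le C\|z\|_*$.

The contraction principle gives a solution with $\|z\|_*\to0$. Thus $W\to1$ in $W^{1,q}$. In particular $W>0$, and so $N_{A_3}=K\omega W$.

**Step 5: no single invader succeeds.** We have $a-N_{A_3}=h+K\omega(V-W)$. Taking $\zeta=v^2/W$ in (12) gives
$$Q_{A_j,a-N_{A_3}}(\omega v,\omega v)=\mathcal B_j(v,v)-\mathcal B_3(W,v^2/W).$$
Since $q>n$ and $W\to1$ in $W^{1,q}$, the Sobolev and Hölder inequalities give
$$\|v^2\|_{W^{1,q'}}\le C\|v\|_{H^1}^2,\qquad\|v^2/W-v^2\|_{W^{1,q'}}\le o(1)\|v\|_{H^1}^2.$$
By (11), uniformly in $v\in H^1$,
$$Q_{A_j,a-N_{A_3}}(\omega v,\omega v)=Q_{I,g_j-g_3}(v,v)+o(1)\|v\|_{H^1}^2.$$
For $j\ne3$, the limiting form is coercive by (9). Hence $s(A_3,A_j)<0$ for small $\varepsilon$. Convexity of $s(A_3,\cdot)$ and $s(A_3,A_3)=0$ give the inequality in (a), and Theorem 1(b) gives the exclusion statement.

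Finally, at each of the two equilibria the growth rates of all vertices are nonpositive. By convexity, both are ESCs in $\mathcal K$. The three-species linearizations are block triangular. The blocks of the absent species are stable by the strict inequalities above. The block of the pair is stable by Theorem 1(b), and that of the resident $A_3$ is stable because $\lambda(A_3,a-2N_{A_3})<0$. ∎
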